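\documentclass{amsart}
\usepackage{amssymb,hyperref}
\usepackage[textwidth=16.5cm,textheight=22cm,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\div}{\operatorname{div}}

\title[Degenerate or singular weights and rough dependence on time]{Schauder estimates for parabolic equations with degenerate or singular weights and rough dependence on time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much regularity in time is needed in the $C^{1,\alpha}$ theory of conormal parabolic problems whose weight is a power $a>-1$ of the distance to a hypersurface. For a hyperplane and coefficients merely measurable in time, we prove H\"older and Lipschitz estimates, and H\"older estimates for the tangential gradient. Full $C^{1,\alpha}$ regularity holds exactly when the normalized boundary condition is H\"older continuous in time. For a moving hypersurface of parabolic class $C^{1,\beta}$, $\alpha\le\beta<1$, we prove that the $C^{1,\alpha}$ estimate holds if and only if $a+\alpha+\beta>0$.
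\end{abstract}

\maketitle

\section{Introduction}
We study the regularity, up to the characteristic hyperplane $\Sigma=\{y=0\}$, of weak solutions to
\begin{equation}\label{eq:1}
\begin{cases}
\rho\,\partial_tu-\div(\rho A\D u)=\rho f+\div(\rho F)&\text{in }Q_1^+,\\
\displaystyle\lim_{y\to0^+}\rho\,(A\D u+F)\cdot e_n=0&\text{on }\partial^0Q_1^+,
\end{cases}
\end{equation}
when coefficients and data are only measurable in time. Afterwards we let the characteristic manifold move. The weight is
\[
\rho(y)=(\e^2+y^2)^{a/2},\qquad a>-1,\quad \e\in[0,1],
\]
the main case being $\rho=y^a$. We write $n=N+1\ge2$ and $P=(z,t)=(x,y,t)\in\R^N\times\R\times\R$, and $\D$, $\div$ act on $z$. We use the backward cylinders $Q_r(P_0)=B_r(z_0)\times(t_0-r^2,t_0]$, with $Q_r^+=Q_r\cap\{y>0\}$ and $\partial^0Q_r^+=Q_r\cap\Sigma$; estimates on centered cylinders follow by covering. The matrix $A=(a_{ij})$ need not be symmetric, and satisfies
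\begin{equation}\label{eq:ell}
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad\text{for all }\xi\in\R^n .
\end{equation}

For $|a|<1$, H\"older continuity with a small exponent goes back to \cite{FKS,CS}. The elliptic Schauder theory for $a>-1$ is due to \cite{STV,TTV}. In the parabolic case, Audrito, Fioravanti and Vita \cite[Theorem 1.1]{AFV} proved a $C^{0,\alpha}_p$ estimate when $A$ is continuous in $(z,t)$, and a $C^{1,\alpha}_p$ estimate when $A,F\in C^{0,\alpha}_p$, both stable as $\e\to0$. They extended the second one to $C^{1,\alpha}$ hypersurfaces which do not move \cite[Corollary 1.3]{AFV}, and to higher orders in \cite{AFV2}. Dong and Phan \cite{DP} obtained Sobolev estimates for coefficients measurable in $y$, with small mean oscillation in $(x,t)$. The strongest gradient estimates known to us are those of Dong and Jeon \cite{DJ}, for systems with coefficients measurable in $y$ and of Dini mean oscillation in $(x,t)$.

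These Schauder and Sobolev estimates all restrict the oscillation in time of the whole matrix. In the interior no such restriction is needed \cite{Lie92,Kry,DZ}. For $a=0$ and coefficients measurable in time, boundary $L^q$ estimates with $q<\infty$ are proved in \cite{DJK} for the conormal problem, and in \cite{KN} for the oblique problem in nondivergence form. As for moving boundaries, the case $a=0$ is classical \cite{Lie96}, and the case $a=2$ is tied to the higher order boundary Harnack principle \cite{BG,Kuk,AFV2}. We know of no $C^{1,\alpha}_p$ theory on rough moving hypersurfaces for general $a$.

\subsection*{Main results}
Let $C^{0,\alpha}_z$ be the space of bounded measurable functions which are $\alpha$-H\"older continuous in $z$, uniformly in $t$. The parabolic spaces $C^{k,\alpha}_p$ are recalled in Section \ref{sec:setting}. If $\nu$ is the inner spatial unit normal (so $\nu=e_n$ on $\Sigma$), the boundary condition can be normalized as $\bb\cdot\D u+g=0$, where
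\begin{equation}\label{eq:bg}
\bb:=\frac{A^T\nu}{A\nu\cdot\nu},\qquad g:=\frac{F\cdot\nu}{A\nu\cdot\nu}\qquad\text{on the boundary.}
\end{equation}
These traces are identified with functions that agree with them for a.e.\ $t$. Throughout, $p,q<\infty$ and
\[
D:=N+3+a^+ .
\]

\begin{teo}\label{teo:flat}
Let $a>-1$, $\e\in[0,1]$, $\alpha\in(0,1)$, let $A$ satisfy \eqref{eq:ell} and let $u$ be a weak solution to \eqref{eq:1}.
\begin{enumerate}
\item[(i)] If $A$ has a modulus of continuity in $z$ independent of $t$, and $\alpha\le\min\{2-\frac Dp,1-\frac Dq\}$, then
\[
\|u\|_{C^{0,\alpha}_p(Q_{1/2}^+)}\le C\big(\|u\|_{L^2(Q_1^+,\rho)}+\|f\|_{L^p(Q_1^+,\rho)}+\|F\|_{L^q(Q_1^+,\rho)}\big).
\]
\item[(ii)] If $A,F\in C^{0,\alpha}_z(Q_1^+)$, $f\in L^p(Q_1^+,\rho)$ and $\alpha\le1-\frac Dp$, then
\[
\|u\|_{C^{0,1}_p(Q_{1/2}^+)}+\|\D_xu\|_{C^{0,\alpha}_p(Q_{1/2}^+)}\le CK,
\]
where $K:=\|u\|_{L^2(Q_1^+,\rho)}+\|f\|_{L^p(Q_1^+,\rho)}+\|F\|_{C^{0,\alpha}_z(Q_1^+)}$.
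\item[(iii)] If, besides the assumptions of (ii), $\bb,g\in C^{0,\alpha}_p(\partial^0Q_1^+)$, then
\[
\|u\|_{C^{1,\alpha}_p(Q_{1/2}^+)}\le C\big(K+[g]_{C^{0,\alpha}_p(\partial^0Q_1^+)}\big),
\]
and $\bb\cdot\D u+g=0$ on $\partial^0Q_{1/2}^+$.
\item[(iv)] In the setting of (ii), the two conditions in (iii) are necessary. If all local weak solutions with $f=0$, $F=0$ are locally $C^{1,\alpha}_p$ up to $\Sigma$, then $\bb$ is locally $C^{0,\alpha}_p$. If $\bb$ is locally $C^{0,\alpha}_p$ and $u$ is locally $C^{1,\alpha}_p$ up to $\Sigma$, then $g$ is locally $C^{0,\alpha}_p$.
\end{enumerate}
The constants depend on $N,a,\lambda,\Lambda,\alpha,p,q$ and on the assumed moduli of $A$ and $\bb$, but not on $\e$.
\end{teo}

Parts (i) and (iii) contain \cite[Theorem 1.1]{AFV}, including its $\e$-stability. If $a_{nj}=F_n=0$ on $\Sigma$ for $j\le N$, as in extension problems for fractional parabolic operators, then (iii) requires no regularity in time at all. In (ii), $\partial_yu$ may be discontinuous: by the proof of (iv), this happens when $A=I$ and $F=g(t)e_n$ has a jump.

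Next, let $\beta\in(0,1)$ and let $\delta=\delta(z,t)$ satisfy
\begin{equation}\label{eq:delta}
\|\delta\|_{C^{1,\beta}_p(Q_1)}\le L,\qquad |\delta|+|\D\delta|\ge1/L\quad\text{in }Q_1 .
\end{equation}
Set $\Omega=\{\delta>0\}$, $\Gamma=\{\delta=0\}$, $\nu=\D\delta/|\D\delta|$, and consider
\begin{equation}\label{eq:mov}
\begin{cases}
\delta^a\partial_tu-\div(\delta^aA\D u)=\delta^af+\div(\delta^aF)&\text{in }\Omega,\\
\delta^a(A\D u+F)\cdot\nu=0&\text{on }\Gamma.
\end{cases}
\end{equation}
Since $\delta$ is only $\frac{1+\beta}2$-H\"older continuous in time, the usual weak formulation is not available. We ask instead that the weighted flux across the level sets of $\delta$ tend to zero in the sense of distributions (Definition \ref{def:mov}). We call a solution \emph{regular} if it is locally $C^{1,\sigma}_p$ up to $\Gamma$ for some $\sigma>0$ with $a+\sigma+\beta>0$.

\begin{teo}\label{teo:mov}
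Let $a>-1$, $0<\alpha\le\beta<1$, $\alpha\le1-\frac Dp$, and assume
\begin{equation}\label{eq:thr}
a+\alpha+\beta>0 .
\end{equation}
Let \eqref{eq:ell} and \eqref{eq:delta} hold, with $A,F\in C^{0,\alpha}_z(Q_1)$, $\bb,g\in C^{0,\alpha}_p(\Gamma)$ and $f\in L^p(\Omega,\delta^a)$. Then every regular solution to \eqref{eq:mov} satisfies $\bb\cdot\D u+g=0$ on $\Gamma$ and
\begin{equation}\label{eq:est:mov}
\|u\|_{C^{1,\alpha}_p(\Omega\cap Q_{1/2})}\le C\big(\|u\|_{L^2(\Omega,\delta^a)}+\|f\|_{L^p(\Omega,\delta^a)}+\|F\|_{C^{0,\alpha}_z(Q_1)}+[g]_{C^{0,\alpha}_p(\Gamma)}\big),
\end{equation}
where $C$ depends only on $N,a,\lambda,\Lambda,\alpha,\beta,p,L$, $\|A\|_{C^{0,\alpha}_z}$ and $[\bb]_{C^{0,\alpha}_p}$. If $\delta$ is smooth, or if $a+2\beta>1$, then every solution is regular.
\end{teo}

For nonsmooth $\delta$ and $a+2\beta\le1$, we do not claim that all finite energy solutions are regular. However, the problem is well posed among regular solutions in the whole range \eqref{eq:thr}.

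\begin{cor}\label{cor:wp}
Let the assumptions of Theorem \ref{teo:mov} hold with $Q_1$ replaced by $\R^n\times(-\infty,T]$, and let $\Omega\subset\{|z|<L\}$. If $f$ and $F$ vanish for $t\le0$, then \eqref{eq:mov} has exactly one regular solution vanishing for $t\le0$. It belongs to $C^{1,\alpha}_p(\Omega)$, and it is the limit of the variational solutions of the mollified problems.
\end{cor}

Condition \eqref{eq:thr} has no counterpart for hypersurfaces at rest \cite[Corollary 1.3]{AFV}. It is nevertheless optimal, endpoint included, even for the distance to a translating hyperplane.

\begin{teo}\label{teo:sharp}
Let $a>-1$ and $\alpha,\beta\in(0,1)$ satisfy $a+\alpha+\beta\le0$. There are $\varphi_k\in C^\infty(\R)$, fields $F_k$, and solutions $u_k\in C^{1,\alpha}_p$ to \eqref{eq:mov} with $\delta=y-\varphi_k(t)$, $A=I$, $f=0$, $F=F_k$, such that
\[
\|\varphi_k\|_{C^{0,(1+\beta)/2}(\R)}+\|F_k\|_{C^{0,\alpha}_p(Q_1)}\to0,\qquad |u_k|\le2,\qquad \sup_{\{y=\varphi_k(t)\}}|u_k-\cos(kx_1)|\to0 .
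\]
Thus \eqref{eq:est:mov} fails, and so does every uniform estimate of the modulus of continuity.
\end{teo}

In particular, on moving $C^{1,\alpha}_p$ hypersurfaces the $C^{1,\alpha}_p$ estimate holds if and only if $a>-2\alpha$.

As in \cite{DP,DJ}, we prove Theorem \ref{teo:flat} by freezing the coefficients and separating tangential from normal derivatives. Unlike there, the frozen equation cannot be differentiated in time. We compare it with an isotropic equation, whose time dependence is removed by a change of the time variable. Theorem \ref{teo:mov} uses a blow-up and a Liouville theorem, following \cite{Sim,AFV}. The key point is a uniform rate of decay of the flux (Lemma \ref{lem:flux}), which lets the boundary condition pass to the limit. It rests on a Jacobian-type cancellation, exploited by differentiating along a mollification, in the spirit of \cite{BN}. Below the threshold, oscillations of $\Gamma$ and of $F$ resonate and the boundary condition is lost in the limit.

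\subsection*{Structure of the paper}
Section \ref{sec:setting} collects notation and standard estimates. Section \ref{sec:model} treats coefficients depending only on time. Theorem \ref{teo:flat} is proved in Sections \ref{sec:holder} and \ref{sec:grad}, Theorem \ref{teo:mov} and Corollary \ref{cor:wp} in Section \ref{sec:mov}, and Theorem \ref{teo:sharp} in Section \ref{sec:sharp}.

\section{Functional setting}\label{sec:setting}

\subsection{Parabolic H\"older spaces}
Let $d_p(P,P')=(|z-z'|^2+|t-t'|)^{1/2}$. For $\alpha\in(0,1]$, $C^{0,\alpha}_p$ is the H\"older space of this metric. Given a modulus $\omega$, and writing $d=d_p(P,P')$, we set
\begin{equation}\label{eq:semi}
[u]_{\omega;\mathcal O}:=\sup_{P\ne P'\in\mathcal O}\left(\frac{|\D u(P')-\D u(P)|}{\omega(d)}+\frac{|u(P')-u(P)-\D u(P)\cdot(z'-z)|}{d\,\omega(d)}\right).
\end{equation}
The choice $\omega(r)=r^\alpha$ defines $[u]_{C^{1,\alpha}_p(\mathcal O)}$, and adding $\sup(|u|+|\D u|)$ gives the norm. It controls the $\frac{1+\alpha}2$-H\"older seminorm in time, and on half cylinders it is equivalent to the norm in \cite{AFV}. \emph{Affine} always means affine in $z$ and independent of $t$.

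We use Campanato's criterion in the following form. Suppose that for all $P\in\mathcal O$ and $r\le r_*$, on the part of $Q_r(P)$ inside the domain, $u$ is within $Sr\omega(r)$ of an affine function, in quadratic mean. Then the quotients in \eqref{eq:semi} are at most $CS$ for $d\le r_*/2$. Approximation by constants characterizes $C^{0,\alpha}_p$ in the same way. The usual dyadic proof needs only three facts: the measure is doubling; each of these sets contains a cylinder of radius $cr$ and comparable measure, on which the weight is comparable to a constant; and $\sum_{j\ge-1}\omega(2^{-j}r)\le C\omega(r)$. They hold in all our applications.

\subsection{Weak solutions}
Let $d\mu=\rho\,dzdt$. Up to constant factors, the family of weights with $\e\in[0,\infty)$ is invariant under dilations. Uniformly in this family, for $y_0\ge0$,
\begin{equation}\label{eq:weight}
\mu(Q_r^+(P_0))\simeq r^{N+3}(\e+y_0+r)^a,\qquad \int_0^y\rho\le Cy\rho(y),\qquad |\rho'|\le|a|\frac{\rho}{y}.
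\end{equation}
Hence $\mu$ is doubling, and $\mu(Q_r^+(P_0))\ge cr^D$ if $\e,y_0,r\le1$. The second bound gives Hardy's inequality in $y$, and so the Poincar\'e and Sobolev inequalities on half balls hold uniformly in $\e$ (see \cite{HK} and \cite[Section 2]{AFV}).

\begin{defi}
A function $u$ with $u,\D u\in L^2(Q_1^+,\rho)$ is a weak solution to \eqref{eq:1} if
\[
\int_{Q_1^+}\big(-u\,\partial_t\phi+(A\D u+F)\cdot\D\phi-f\phi\big)\,d\mu=0
\]
for all smooth $\phi$ compactly supported in the interior of $Q_1$. The same definition applies to other cylinders.
\end{defi}

We call $Q_r^+(P_0)$ a \emph{boundary cylinder} if $y_0=0$, and an \emph{interior cylinder} if $r\le y_0/2$. When the center is understood, we write
\[
\|v\|_r:=\Big(\frac1{\mu(Q_r^+(P_0))}\int_{Q_r^+(P_0)}|v|^2d\mu\Big)^{1/2},\qquad E(v,r):=\inf_{\xi\in\R^N}\|\D_xv-\xi\|_r .
\]

\begin{lem}\label{lem:energy}
Let $u$ be a weak solution in a boundary or interior cylinder of radius $r$. With $C=C(N,a,\lambda,\Lambda)$:
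\begin{enumerate}
\item[(a)] $\|\D u\|_{r/2}\le C(r^{-1}\|u\|_r+\|F\|_r+r\|f\|_r)$;
\item[(b)] $\inf_{c\in\R}\|u-c\|_r\le Cr(\|\D u\|_r+\|F\|_r+r\|f\|_r)$;
\item[(c)] if $f=0$ and $F=0$, then $\sup_{Q^+_{r/2}}|u|\le C\|u\|_r$.
\end{enumerate}
Moreover, for any $f,F\in L^2(\rho)$ there is a weak solution $w$ vanishing at the initial time and on the spherical part of the lateral boundary, and
\begin{equation}\label{eq:solve}
\|\D w\|_r\le C(\|F\|_r+r\|f\|_r).
\end{equation}
\end{lem}

These facts are standard. Parts (a) and (c) are the Caccioppoli and De Giorgi estimates \cite[Lemma 3.2, Proposition 3.1]{AFV}; their proofs use neither symmetry nor future times, and any other pair of radii may be used. Part (b) follows from the Poincar\'e inequality on time slices, after testing with a spatial cut-off to control the variation in time of the mean. The last statement is Lions' theorem with the energy inequality.

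\subsection{Interior estimates}
We also need the classical interior estimates for coefficients measurable in time; see \cite{Kry} for (a) and \cite{Lie92,DZ} for (b). The term $f\in L^p$ is moved into $F$ by subtracting its heat potential.

\begin{lem}\label{lem:int}
Let $r\le1$ and let $u$ be a weak solution to $\partial_tu-\div(A\D u+F)=B\cdot\D u+B'\cdot F+f$ in $Q_{2r}$, with $|B|+|B'|\le L/r$. Denote by $|\cdot|_s$ the averaged unweighted $L^s$ norm on $Q_{2r}$.
\begin{enumerate}
\item[(a)] If $A,\alpha,p,q$ are as in Theorem \ref{teo:flat}(i), then
\[
r^{\alpha-1}[u]_{C^{0,\alpha}_p(Q_r)}\le C\big(r^{-1}|u|_2+|F|_q+r|f|_p\big).
\]
\item[(b)] If $A,\alpha,p$ are as in Theorem \ref{teo:flat}(ii), then
\[
[u]_{C^{0,1}_p(Q_r)}+r^\alpha[u]_{C^{1,\alpha}_p(Q_r)}\le C\big(r^{-1}|u|_2+|F|_\infty+r^\alpha[F]_{C^{0,\alpha}_z}+r|f|_p\big).
\]
\end{enumerate}
\end{lem}

\section{The frozen problem and a Liouville theorem}\label{sec:model}
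By the \emph{frozen problem} we mean \eqref{eq:1} with $A=\bar A(t)$, $F=\bar F(t)$ bounded and measurable, and $f=0$.

\begin{lem}\label{lem:iso}
Let $v$ solve the frozen problem in a boundary cylinder $Q_r^+$, with $\bar A=\bar a_{nn}(t)I$ and $\bar F=0$. Then $|\partial_yv|\le C\frac yr\|\D v\|_r$ in $Q_{r/2}^+$.
\end{lem}
\begin{proof}
Let $r=1$. The bi-Lipschitz change of time $t\mapsto\int_0^t\bar a_{nn}$ reduces us to $\bar A=I$, and changes the lengths of time intervals by bounded factors. Mollify $v$ in $(x,t)$ and test with $\zeta^2\partial_tv$, where $\zeta$ is a cut-off. This bounds $\partial_tv$ locally in $L^2(\rho)$ by $C\|\D v\|_1$. Derivatives of $v$ in $x$ and $t$ are again solutions, so Lemma \ref{lem:energy}(a),(c) give $|\partial_tv|+|\D_x^2v|\le C\|\D v\|_1$ in the smaller cylinder. By the weak formulation,
\[
\rho(y)\,\partial_yv(x,y,t)=\int_0^y\rho\,(\partial_tv-\Delta_xv)\,dy',
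\]
and we conclude by \eqref{eq:weight}.
\end{proof}

\begin{pro}\label{pro:model}
Let $v$ solve the frozen problem in a boundary cylinder $Q_r^+$, and let $\theta\in(0,\frac14]$. Then, with $C$ independent of $\theta$,
\begin{enumerate}
\item[(a)] $\|\partial_yv\|_{\theta r}\le C\theta\|\partial_yv\|_r+C_\theta(\|\D_xv\|_r+\|\bar F_n\|_r)$;
\item[(b)] $\|\D v\|_{\theta r}\le C\|\D v\|_r$, provided $\bar F=0$;
\item[(c)] $E(v,\theta r)\le C\theta E(v,r)$.
\end{enumerate}
Part (c) holds in interior cylinders as well.
\end{pro}
\begin{proof}
Let $r=1$. By difference quotients, for $i\le N$ and $c\in\R$ the function $\partial_iv-c$ solves the frozen problem with $\bar F=0$ in every smaller cylinder. Hence
\begin{equation}\label{eq:tang}
\|\D\partial_iv\|_{1/2}+\sup_{Q_{1/2}^+}|\partial_iv-c|\le C\|\partial_iv-c\|_1 .
\end{equation}
Decompose
\[
\bar A\D v=\bar a_{nn}\D v+(\bar A-\bar a_{nn}I)(\D_xv,0)+\sum_{i\le N}\bar a_{in}\,\partial_yv\,e_i .
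\]
In the weak formulation, integrate by parts in $x$ the last sum and the tangential part of $\bar F$. We find that $v$ solves \eqref{eq:1} in $Q_{1/2}^+$ with matrix $\bar a_{nn}I$ and data
\[
f_1=\sum_{i\le N}\bar a_{in}\partial_y\partial_iv,\qquad F_1=(\bar A-\bar a_{nn}I)(\D_xv,0)+\bar F_ne_n .
\]
By \eqref{eq:solve} and \eqref{eq:tang}, $v=v^1+v^2$ in $Q_{1/2}^+$, where $v^1$ is as in Lemma \ref{lem:iso} and $\|\D v^2\|_{1/2}\le C(\|\D_xv\|_1+\|\bar F_n\|_1)$. Therefore $\|\partial_yv\|_\theta\le C\theta\|\D v^1\|_{1/2}+C_\theta\|\D v^2\|_{1/2}$, which gives (a).

By \eqref{eq:tang}, $\|\D_xv\|_s\le C\|\D v\|_1$ for all $s\le1$. Iterating (a) with a fixed $\theta_0$ such that $C\theta_0\le\frac12$, we obtain (b).

Finally, apply Lemma \ref{lem:energy}(b), part (b) and \eqref{eq:tang} to $\partial_iv$:
\[
\inf_{c'}\|\partial_iv-c'\|_\theta\le C\theta\|\D\partial_iv\|_\theta\le C\theta\|\D\partial_iv\|_{1/2}\le C\theta\|\partial_iv-c\|_1 .
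\]
This is (c). In an interior cylinder, divide the equation of $\partial_iv-c$ by $\rho$ and use the Lipschitz bound in Lemma \ref{lem:int}(b).
\end{proof}

\begin{teo}\label{teo:liou}
Let $v$ solve the frozen problem with $\bar F=0$ in every $Q_R^+$, and let $\|\D v\|_R=o(R)$ as $R\to\infty$. Then $\D_xv$ is constant. If this constant is zero, then $v$ is constant.
\end{teo}
\begin{proof}
For each $r$ we have $E(v,r)\le C\frac rR\|\D v\|_R\to0$. If $\D_xv=0$, then $f_1=0$ and $F_1=0$ above, and Lemma \ref{lem:iso} gives $\partial_yv=0$ as $R\to\infty$. The equation then gives $\partial_tv=0$.
\end{proof}

\section{H\"older estimates}\label{sec:holder}
We begin with two observations that are also used in the next section.

First, let $u$ be a weak solution in a boundary or interior cylinder $Q_r^+(P_0)$. Let $\bar A(t)=A(z_0,t)$ and let $\bar F(t)$ be bounded. By \eqref{eq:solve}, there is a solution $v$ of the frozen problem in that cylinder with
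\begin{equation}\label{eq:comp}
\|\D(u-v)\|_r\le C\mathcal E(r),\qquad \mathcal E(r):=\|(A-\bar A)\D u\|_r+\|F-\bar F\|_r+r\|f\|_r .
\end{equation}
Hence $u$ satisfies each inequality of Proposition \ref{pro:model} with $C_\theta\mathcal E(r)$ added on the right.

Second, let $P\in Q_{1/2}^+$ have height $d$, and let $P_0$ be its projection on $\Sigma$. If $r\ge d/4$, then $Q_r^+(P)\subset Q_{5r}^+(P_0)$, and the two sets have comparable measure. So decay estimates on boundary cylinders transfer to $Q_r^+(P)$ for $d/4\le r\le1/4$; when $r$ is of order one, they follow from the $L^2$ bounds on $u$ and $\D u$ in $Q_{3/4}^+$. For smaller radii we use Lemma \ref{lem:int} in $Q_{d/2}(P)$, where $\rho$ is comparable to a constant and $|\rho'/\rho|\le C/d$.

\begin{proof}[Proof of Theorem \ref{teo:flat}(i)]
Normalize the sum of the norms on the right to $1$, and let $\omega_A$ be the modulus of $A$. On any cylinder of radius $r$, the averaged $L^q$ norm of $F$ and the averaged $L^p$ norm of $rf$ are at most $Cr^{\alpha-1}$, by \eqref{eq:weight}. Note that $p,q>2$. At $P_0\in\partial^0Q_{1/2}^+$, Proposition \ref{pro:model}(b) and \eqref{eq:comp} with $\bar F=0$ give
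\[
\|\D u\|_{\theta r}\le\big(C_0+C_\theta\omega_A(r)\big)\|\D u\|_r+C_\theta r^{\alpha-1},\qquad r\le\tfrac14 .
\]
Fix $\theta$ with $4C_0\le\theta^{\alpha-1}$, and then $r_0$ with $C_\theta\omega_A(r_0)\le C_0$. Iterating from $r_0$, we get $\|\D u\|_r\le Cr^{\alpha-1}$. By Lemma \ref{lem:energy}(b), $\inf_c\|u-c\|_r\le Cr^\alpha$. The second observation, with Lemma \ref{lem:int}(a) applied to $u-c$, extends this bound to all centers in $Q_{1/2}^+$. Campanato's criterion concludes the proof.
\end{proof}

\section{H\"older estimates for the gradient}\label{sec:grad}

\begin{proof}[Proof of Theorem \ref{teo:flat}(ii)--(iv)]
Let $K_0=\|f\|_{L^p(\rho)}+\|F\|_{C^{0,\alpha}_z}$. With $\bar F(t)=F(z_0,t)$, we have
\begin{equation}\label{eq:err}
\mathcal E(r)\le Cr^\alpha(\|\D u\|_r+K_0).
\end{equation}
Fix $\theta$ such that $C\theta\le\frac12\theta^\alpha$ in Proposition \ref{pro:model}. Then
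\begin{align}
E(u,\theta r)&\le\tfrac12\theta^\alpha E(u,r)+C\mathcal E(r),\label{eq:T}\\
\|\partial_yu\|_{\theta r}&\le\tfrac12\theta^\alpha\|\partial_yu\|_r+C\big(\|\D_xu\|_r+\|\bar F_n\|_r+\mathcal E(r)\big)\label{eq:N}
\end{align}
in boundary cylinders, and \eqref{eq:T} holds in interior cylinders too.

\smallskip
\emph{Step 1: Iteration at boundary points.} Let $P_0\in\partial^0Q_{1/2}^+$, $r_0\le\frac14$, $r_k=\theta^kr_0$, and set
\[
E_k=E(u,r_k),\qquad M_k=\max_{i\le k}\|\D u\|_{r_i}.
\]
Let $\xi_k$ be the mean of $\D_xu$ on $Q_{r_k}^+(P_0)$. From \eqref{eq:err}, \eqref{eq:T} and $|\xi_{k+1}-\xi_k|\le CE_k$ we obtain
\begin{equation}\label{eq:iter}
\frac{E_k}{r_k^\alpha}\le\frac{E_0}{r_0^\alpha}+C(M_k+K_0),\qquad |\xi_k-\xi_0|\le CE_0+Cr_0^\alpha(M_k+K_0).
\end{equation}
Thus $\|\D_xu\|_{r_k}\le CM_0+Cr_0^\alpha(M_k+K_0)$. Inserting this in \eqref{eq:N} and iterating,
\[
M_k\le C(M_0+K_0)+Cr_0^\alpha M_k ,
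\]
with $C$ independent of $r_0$ and $k$. So, for all small $r_0$,
\begin{equation}\label{eq:M}
\sup_kM_k\le C(M_0+K_0).
\end{equation}
Fix such an $r_0$. By \eqref{eq:iter} and Lemma \ref{lem:energy}(a),(b), for $r\le\frac14$,
\begin{equation}\label{eq:bdry}
\|\D u\|_r\le CK,\qquad \inf_c\|u-c\|_r\le CKr,\qquad E(u,r)\le CKr^\alpha .
\end{equation}

\smallskip
\emph{Step 2: Proof of (ii).} Let $P\in Q_{1/2}^+$ have height $d$. The bounds \eqref{eq:bdry} hold at $P$ for $r\ge d/4$. Lemma \ref{lem:int}(b), applied to $u-c$, gives $[u]_{C^{0,1}_p(Q_{d/4}(P))}\le CK$. Hence the first two bounds hold at $P$ for all $r$, and $\mathcal E(r)\le CKr^\alpha$. Iterating \eqref{eq:T} from the radius $d/4$ gives the third bound for all $r$. Campanato's criterion yields (ii).

\smallskip
\emph{Step 3: Proof of (iii).} Let $K'=K+[g]_{C^{0,\alpha}_p}$ and $P_0\in\partial^0Q_{1/2}^+$. Since $\bb\cdot e_n=1$, there is a linear function $\ell$ with
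\[
\D_x\ell=\D_xu(P_0),\qquad \bb(P_0)\cdot\D\ell+g(P_0)=0,\qquad |\D\ell|\le CK .
\]
Let $\hat G=F+A\D\ell$. Tangential fields depending only on $t$ do not contribute to the weak formulation. So $w=u-\ell$ solves \eqref{eq:1} with $F$ replaced by
\[
G=\hat G-\sum_{j\le N}\hat G_j(z_0,t)\,e_j .
\]
On $\Sigma$ we have $G_n=a_{nn}(\bb\cdot\D\ell+g)$. Therefore
\[
|G(P)|\le CK'd_p(P,P_0)^\alpha,\qquad [G]_{C^{0,\alpha}_z}\le CK .
\]
By Step 1, $\|\D w\|_r\le CK$ and $\|\D_xw\|_r\le CKr^\alpha$. Hence \eqref{eq:N} for $w$ reads
\[
\|\partial_yw\|_{\theta r}\le\tfrac12\theta^\alpha\|\partial_yw\|_r+CK'r^\alpha .
\]
It follows that $\|\D w\|_r\le CK'r^\alpha$, and then $\inf_c\|w-c\|_r\le CK'r^{1+\alpha}$ by Lemma \ref{lem:energy}(b). If $P$ has height $d$ and projects on $P_0$, Lemma \ref{lem:int}(b) applied to $w-c$ gives $[u]_{C^{1,\alpha}_p(Q_{d/4}(P))}\le CK'$. Thus $u$ is within $CK'r^{1+\alpha}$ of an affine function on every $Q_r^+(P)$, and the estimate follows. Also $\D u(P_0)=\D\ell$, which is the boundary condition.

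\smallskip
\emph{Step 4: Proof of (iv).} Suppose that $\D u$ is continuous up to $\Sigma$. Test the equation with $\phi(x,t)(1-y/\eta)_+$, and set $m_\eta=\int_0^\eta\rho\ge c\eta^{1+a^+}$. We get
\[
\frac1{m_\eta}\int_{\{y<\eta\}}(A\D u+F)_n\,\phi\,d\mu=O(\eta)+O(\eta\,m_\eta^{-1/p})\to0 .
\]
So $\bb\cdot\D u+g=0$ on $\Sigma$ for a.e.\ $t$. This proves the second assertion.

For the first one, fix $P_0\in\partial^0Q_1^+$, a small $r_0$, and $i\le N$. Let $H(y,t)$ solve
\[
\rho\,\partial_tH=\partial_y\big(\rho(\bar a_{nn}\partial_yH+\bar a_{ni})\big)\quad\text{in }(0,r_0)\times(t_0-r_0^2,0],
\]
with the conormal condition at $y=0$, and $H=0$ at $y=r_0$ and at the initial time. Then $v=x_i+H$ solves the frozen problem with $\bar F=0$, and $\|\D v\|_{r_0}\le C$ by the energy inequality. Add to $v$ the solution with zero Cauchy--Dirichlet data, matrix $A$ and field $(A-\bar A)\D v$. By \eqref{eq:solve}, we obtain a solution $u^i$ of the homogeneous problem in $B^+_{r_0}(z_0)\times(t_0-r_0^2,0]$ with
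\[
\|\D u^i\|_{r_0}\le C,\qquad \|\D_xu^i-e_i\|_{r_0}\le Cr_0^\alpha .
\]
By \eqref{eq:iter} and \eqref{eq:M}, $|\D_xu^i(P_0)-e_i|\le Cr_0^\alpha$. So, for $r_0$ small, the matrix $(\partial_ju^i)_{i,j\le N}$ is invertible near $P_0$. If every $u^i$ is $C^{1,\alpha}_p$, the linear system $\sum_{j\le N}\bb_j\partial_ju^i=-\partial_yu^i$ shows that $\bb$ is $C^{0,\alpha}_p$ near $P_0$.
\end{proof}

\begin{oss}\label{rem:drift}
Let $\e=0$, $\alpha\le\beta<1$ and $a+2\beta>1$. The regularity asserted in (ii) and (iii) persists if $f$ is replaced by $f+f_0$, where $|f_0|\le Cy^{\beta-1}(|\D u|+|F|)$. To see this, add $\|\D u\|_{L^2(Q_1^+,\rho)}$ to $K$, so that Lemma \ref{lem:energy}(a) is not needed for $u$. Since $a+2\beta-2>-1$, Hardy's inequality gives
\[
\|y^{\beta-1}\phi\|_r\le Cr^\beta\|\D\phi\|_r
\]
for $\phi$ vanishing on the spherical part of the boundary. So, in Lemma \ref{lem:energy}(b) and in \eqref{eq:solve}, $f_0$ contributes $r^\beta\|y^{1-\beta}f_0\|_r$ in place of $r\|f_0\|_r$. This is at most $Cr^\alpha(\|\D u\|_r+K_0)$, and \eqref{eq:err} is unchanged. In Step 2, $f_0$ is one of the lower order terms allowed in Lemma \ref{lem:int}. In Step 3 we already know that $|f_0|\le CKd^{\alpha-1}$ in $Q_{d/2}(P)$, and we count it as part of $f$ in that lemma.
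\end{oss}

\section{Weights degenerating on moving characteristic manifolds}\label{sec:mov}
We record two consequences of \eqref{eq:delta}, valid away from the parabolic boundary of $Q_1$. If $\delta(P)$ is small, there is a point of $\Gamma$ with the same time coordinate at distance at most $C|\delta(P)|$ from $P$. If $P\in\overline\Omega$ and $r$ is small, then $Q_r(P)$ contains a cylinder of radius $cr$ on which $\delta\ge cr$.

Fix a nondecreasing $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\begin{defi}\label{def:mov}
Let $u,\D u\in L^2(\Omega,\delta^a)$ and $V:=A\D u+F$. We say that $u$ is a solution to \eqref{eq:mov} if
\begin{equation}\label{eq:inside}
\partial_tu=\div V+a\,\delta^{-1}\D\delta\cdot V+f
\end{equation}
in the sense of distributions in $\Omega$ and, for all smooth $\phi$ compactly supported in the interior of $Q_1$,
\[
\Phi_\eta(\phi):=\int_\Omega\delta^a\phi\,V\cdot\D\big[\chi(\delta/\eta)\big]\,dzdt\to0\qquad\text{as }\eta\to0^+.
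\]
\end{defi}

If $\delta$ does not depend on $t$, this is the usual notion of weak solution, as one sees by testing \eqref{eq:inside} with $\delta^a\chi(\delta/\eta)\phi$.

\subsection{Decay of the flux}

\begin{lem}\label{lem:flux}
Let \eqref{eq:delta} hold, let $p>D$, and let $\sigma\in(0,1)$ satisfy $a+\sigma+\beta>0$. Set $\gamma=\min\{\sigma+\beta,1-\frac{1+a}p\}$, so that $\gamma\in(0,1)$ and $a+\gamma>0$. If $u$ is a solution, then
\[
|\Phi_\eta(\phi)|\le C\eta^{a+\gamma}\big([u]_{C^{1,\sigma}_p(\Omega)}+\|V\|_{L^\infty(\Omega)}+\|f\|_{L^p(\Omega,\delta^a)}\big)\qquad\text{for }\eta\le\eta_0,
\]
where $C$ and $\eta_0$ depend only on $N,a,\sigma,\beta,p,L$ and $\phi$.
\end{lem}
\begin{proof}
Normalize the sum in parentheses to $1$. By a partition of unity and a rotation, we may assume $\partial_y\delta\ge c>0$ near the support of $\phi$. Since $\Phi_\eta(\phi)\to0$ and $a+\gamma>0$, it suffices to prove
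\begin{equation}\label{eq:dyadic}
|\Phi_\eta(\phi)-\Phi_{2\eta}(\phi)|\le C\eta^{a+\gamma}
\end{equation}
and to sum over dyadic values of $\eta$.

\smallskip
\emph{Step 1: Mollification.} Choose a smooth, sign-changing kernel $\vartheta$ supported in $\{|x|<1,\ |t|<1,\ L'<y<L'+1\}$, with $\int\vartheta=1$ and $\int z\vartheta=0$. Set
\[
u_s(z,t)=\int u(z+sz',t+s^2t')\,\vartheta(z',t')\,dz'dt',
\]
and define $\delta_s$ likewise. Take $L'$ large, then $s_0$ small, and let $s\le s_0$. Near the support of $\phi$ we have $|\delta_s-\delta|\le Cs^{1+\beta}\le s$ and $\partial_y\delta_s\ge c/2$. On $\{\delta>-s\}$, which contains $\{\delta_s>0\}$, the integral defining $u_s$ only involves points of $\Omega$. The kernel reproduces affine functions. Subtracting a Taylor polynomial, we find, whenever $i+j\ge1$ or $k\ge2$,
\begin{equation}\label{eq:moll}
|\partial_s^i\partial_t^j\D^ku_s|\le Cs^{1+\sigma-i-2j-k},\qquad |\partial_s^i\partial_t^j\D^k\delta_s|\le Cs^{1+\beta-i-2j-k}.
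\end{equation}
Let $\psi(\xi)=\chi(\xi)-\chi(\xi/2)$ and $\Psi(\xi)=\xi^a\psi(\xi)$, both supported in $[1,4]$, and define
\[
I(s)=\int\partial_tu_s\,\Psi(\delta_s/\eta)\,\phi .
\]
The integrand is supported in a set of measure at most $C\eta$, so $|I(s_0)|\le C\eta$. Insert the mollification of \eqref{eq:inside}, integrate by parts in $z$ and let $s\to0$. This gives
\[
\eta^aI(0^+)=\Phi_{2\eta}(\phi)-\Phi_\eta(\phi)+\int\delta^a\psi(\delta/\eta)\,(f\phi-V\cdot\D\phi).
\]
The last integral is $O(\eta^{(1+a)(1-1/p)})=O(\eta^{a+\gamma})$. It remains to show that $\int_0^{s_0}|I'|\le C\eta^\gamma$.

\smallskip
\emph{Step 2: The cancellation.} Differentiating and integrating by parts in $t$,
\[
I'(s)=\int\eta^{-1}\Psi'(\delta_s/\eta)\,\phi\,W-\int\partial_su_s\,\Psi(\delta_s/\eta)\,\partial_t\phi,\qquad W:=\partial_tu_s\,\partial_s\delta_s-\partial_su_s\,\partial_t\delta_s .
\]
The second integral is $O(\eta)$. By \eqref{eq:moll}, $|W|+s|\partial_yW|\le Cs^{\sigma+\beta-1}\le Cs^{\gamma-1}$. So the first integral is $O(s^{\gamma-1})$. After an integration by parts in $y$, it also equals
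\[
-\int\Psi(\delta_s/\eta)\,\partial_y\Big(\frac{\phi W}{\partial_y\delta_s}\Big)=O(\eta s^{\gamma-2}).
\]
Since $\int_0^\infty s^{\gamma-1}\min\{1,\eta/s\}\,ds=C\eta^\gamma$, we obtain \eqref{eq:dyadic}.
\end{proof}

In the setting of Theorem \ref{teo:mov}, a regular solution therefore satisfies $\eta^{-a}\Phi_\eta(\phi)\to0$. On the other hand, $V$ is continuous in $z$. By the coarea formula on the time slices $\Gamma_t$,
\[
\eta^{-a}\Phi_\eta(\phi)\to\Big(\int_1^2\xi^a\chi'(\xi)\,d\xi\Big)\int\!\!\int_{\Gamma_t}\phi\,V\cdot\nu\,dS\,dt .
\]
Hence $V\cdot\nu=0$ a.e., and by continuity
\begin{equation}\label{eq:bc}
\bb\cdot\D u+g=0\quad\text{everywhere on }\Gamma .
\end{equation}

\subsection{The blow-up argument}

\begin{lem}\label{lem:blow}
Let $a,\alpha,\beta,p$ be as in Theorem \ref{teo:mov}, let $\sigma\in(0,\alpha]$ satisfy $a+\sigma+\beta>0$, and let $\omega_*(r)=\max\{r^\alpha,r^\sigma\}$. For every $\kappa>0$ there is $k\in\mathbb N$ with the following property. Let $w$ solve \eqref{eq:mov} in $Q_k$, with $G$ in place of $F$ and $A$ satisfying \eqref{eq:ell}. Assume that
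\begin{gather*}
\delta(0)=0,\quad\D\delta(0)=e_n,\quad w(0)=0,\quad\D w(0)=0,\quad[w]_{\omega_*;\Omega}\le1,\\
[\delta]_{C^{1,\beta}_p}+[A]_{C^{0,\alpha}_z}+\|G\|_{L^\infty}+\|f\|_{L^p(\Omega,\delta^a)}\le1/k .
\end{gather*}
Then $|w|\le\kappa$ in $\Omega\cap Q_1$.
\end{lem}
\begin{proof}
Otherwise there are counterexamples $w_k,\delta_k,A_k,G_k,f_k$ for every $k$. Then $\delta_k\to y$ and $\D\delta_k\to e_n$ locally uniformly. Along a subsequence, $A_k(0,\cdot)$ converges weakly-$*$ to a matrix $\bar A(t)$ satisfying \eqref{eq:ell}. Also $w_k\to w$ and $\D w_k\to\D w$ locally uniformly in $\{y>0,\ t\le0\}$, with $|\D w(P)|\le\omega_*(d_p(P,0))$. By equicontinuity, $w(0)=0$ and $\sup_{Q_1^+}|w|\ge\kappa$.

The fields $A_k\D w_k+G_k$ converge weakly-$*$ to $\bar A\D w$, locally in $\{y>0\}$. So \eqref{eq:inside} passes to the limit, and so does $\Phi_\eta(\phi)$ for fixed $\eta$ and $\phi$. By Lemma \ref{lem:flux}, $|\Phi_\eta(\phi)|\le C_\phi\eta^{a+\gamma}$ uniformly in $k$, hence also in the limit. Thus $w$ is a weak solution of the frozen problem, with $\rho=y^a$ and $\bar F=0$, in every $Q_R^+$. Theorem \ref{teo:liou} gives $w\equiv0$, a contradiction.
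\end{proof}

\begin{proof}[Proof of \eqref{eq:est:mov}]
Let $K$ be the sum of the norms on the right of \eqref{eq:est:mov}. We may assume that $u$ is regular with exponent $\sigma\le\alpha$. For $\tau\in(0,1)$ set
\[
\omega(r)=r^\alpha+\tau r^\sigma,\qquad\Theta(R)=[u]_{\omega;\Omega\cap Q_R}<\infty .
\]
Note that $\omega(sr)\le\omega_*(s)\omega(r)$ and that $\omega(r)/r^\alpha$ is nonincreasing. No constant below depends on $\tau$. Fix $\kappa\in(0,1)$ and $\frac12\le R<R'\le\frac34$, and put
\[
h=R'-R,\qquad U=\sup_{\Omega\cap Q_{R+h/2}}(|u|+|\D u|),\qquad S=\kappa\Theta(R')+C_\kappa h^{-2}(U+K),
\]
with $C_\kappa$ large. Constants without the index $\kappa$ do not depend on $\kappa$.

\smallskip
\emph{Step 1: Subtracting an affine function.} Let $P_0\in\Gamma\cap Q_{R+h/4}$. After a translation, a rotation and a multiplication of $\delta$ by a constant, $P_0=0$ and $\D\delta(0)=e_n$. Let $\ell$ be the affine Taylor polynomial of $u$ at $P_0$, and set
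\[
\hat G=F+A\D\ell,\qquad X=\sum_{j\le N}\hat G_j(0,t)\,(\partial_y\delta\,e_j-\partial_j\delta\,e_n),\qquad G=\hat G-X .
\]
We have $\div X=0$ in the sense of distributions and $X\cdot\D\delta=0$. So $X$ contributes neither to \eqref{eq:inside} nor to $\Phi_\eta$, and $w=u-\ell$ solves \eqref{eq:mov} with $G$ in place of $F$.

For small $|t|$, the slice $\Gamma_t$ contains a point at distance at most $C|t|^{1/2}$ from $z=0$. There, $|\nu-e_n|\le C|t|^{\beta/2}$ and, by \eqref{eq:bc} at $P_0$,
\[
|\hat G\cdot\nu|=(A\nu\cdot\nu)\,|\bb\cdot\D\ell+g|\le C(U+K)|t|^{\alpha/2}.
\]
As $\beta\ge\alpha$, we deduce $|\hat G_n(0,t)|\le C(U+K)|t|^{\alpha/2}$. Hence, near $P_0$,
\begin{equation}\label{eq:G}
|G(P)|\le C(U+K)\,d_p(P,P_0)^\alpha,\qquad[G]_{C^{0,\alpha}_z}\le C(U+K).
\end{equation}

\smallskip
\emph{Step 2: Expansion at boundary points.} Let $k$ be given by Lemma \ref{lem:blow} and let $\Xi=\Theta(R')+Ck^2(U+K)$. The rescaled functions
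\[
\frac{w}{\Xi r\omega(r)},\qquad\frac\delta r,\qquad A,\qquad\frac{G}{\Xi\omega(r)},\qquad\frac{rf}{\Xi\omega(r)},
\]
all evaluated at $(rz,r^2t)$, satisfy the assumptions of that lemma when $r\le r_*:=c_\kappa h$. For $G$ this follows from \eqref{eq:G}, and for $f$ from $r^{1-(N+3+a)/p}\le r^\alpha\le\omega(r)$. Therefore
\begin{equation}\label{eq:exp}
|u-\ell|\le Sr\omega(r)\quad\text{in }\Omega\cap Q_r(P_0),\qquad r\le r_* .
\end{equation}

\smallskip
\emph{Step 3: Arbitrary points.} Let $P\in\Omega\cap Q_R$ and $d=\delta(P)$. We claim that, for $r\le cr_*$, $u$ is within $CSr\omega(r)$ of an affine function on $\Omega\cap Q_r(P)$.

Suppose first that $d\le c'r_*$, and take $P_0\in\Gamma$ at the same time and at distance at most $Cd$. By Lemma \ref{lem:int}(b), \eqref{eq:G} and \eqref{eq:exp},
\[
[u]_{C^{1,\alpha}_p(Q_{c'd}(P))}=[w]_{C^{1,\alpha}_p(Q_{c'd}(P))}\le CS\,\omega(d)/d^\alpha .
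\]
This proves the claim for $r\le c'd$. For larger $r$ it follows from \eqref{eq:exp}, because $Q_r(P)\subset Q_{Cr}(P_0)$. If instead $d>c'r_*$, Lemma \ref{lem:int}(b) applied to $u$ bounds $[u]_{C^{1,\alpha}_p(Q_{cr_*}(P))}$ by $Cr_*^{-2}(U+K)\le CS$.

We now use Campanato's criterion for pairs of points at distance less than $cr_*/2$, and the bound $U$ for the other pairs. We get $\Theta(R)\le CS$. Fixing $\kappa$ small,
\[
\Theta(R)\le\tfrac14\Theta(R')+Ch^{-2}(U+K).
\]

\smallskip
\emph{Step 4: Conclusion.} Let $s\le ch$ and $P\in\Omega\cap Q_{R+h/2}$. Compare $u$ with its Taylor polynomial at $P$ on a subcylinder of $Q_s(P)$ of radius $cs$ where $\delta\ge cs$. This gives
\[
U\le Cs^\sigma\Theta(R')+Cs^{-1-D/2}K .
\]
With $s=ch^{2/\sigma}$ we obtain $\Theta(R)\le\frac12\Theta(R')+C(R'-R)^{-m}K$ for some $m>0$. The standard iteration lemma \cite[Lemma 6.1]{Giu} gives $\Theta(5/8)\le CK$, and then $|u|+|\D u|\le CK$ in $\Omega\cap Q_{1/2}$. Letting $\tau\to0$ proves \eqref{eq:est:mov}, with a constant depending on $\sigma$. By covering, $u$ is locally $C^{1,\alpha}_p$, so we may repeat the argument with $\sigma=\alpha$.
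\end{proof}

\subsection{Finite energy solutions}
The next result completes the proof of Theorem \ref{teo:mov}. It covers smooth $\delta$, for which $\beta$ can be taken close to $1$.

\begin{pro}\label{pro:energy}
In the setting of Theorem \ref{teo:mov}, let $a+2\beta>1$. Then every solution is locally $C^{1,\alpha}_p$ up to $\Gamma$.
\end{pro}
\begin{proof}
The statement is qualitative, so constants may depend on $u$. We work near a point of $\Gamma$ where $\partial_y\delta>0$.

\smallskip
\emph{Step 1: Flattening.} Glue the affine Taylor polynomials of $\delta$ by a parabolic Whitney partition of unity of $\Omega$. The resulting function $d\in C^{1,\beta}_p$ is smooth in $\Omega$, and
\[
|d-\delta|\le C\delta^{1+\beta},\qquad|\D d-\D\delta|\le C\delta^\beta,\qquad|\D^2d|+|\partial_td|\le C\delta^{\beta-1}.
\]
The map $\Pi(z,t)=(x,d(z,t),t)$ is bi-Lipschitz for $d_p$ and sends $\Gamma$ to $\Sigma$. Let $M$ be its spatial Jacobian matrix, so that $\det M=\partial_yd$. In the new variables, set
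\[
v=u\circ\Pi^{-1},\qquad\tilde A=MAM^T,\qquad\tilde F=MF,\qquad\tilde V=MV=\tilde A\D v+\tilde F .
\]
Then $\tilde A,\tilde F\in C^{0,\alpha}_z$, and the traces \eqref{eq:bg} become $M\bb/|\D\delta|$ and $g/|\D\delta|$, which are $C^{0,\alpha}_p$. The quantities $\partial_td$, $\D\log\partial_yd$ and $\D\log(\delta/d)$ are $O(d^{\beta-1})$. Hence \eqref{eq:inside} becomes
\begin{equation}\label{eq:flatd}
y^a\partial_tv-\div(y^a\tilde V)=y^a(f+f_0)\quad\text{in }\{y>0\},\qquad|f_0|\le Cy^{\beta-1}(|\D v|+|\tilde F|),
\end{equation}
and $f_0\in L^1(y^a)$. By Remark \ref{rem:drift}, we only have to check the boundary condition, namely that
\[
\tilde\Phi_\eta(\phi):=\int y^a\tilde V_n\,\phi\,\partial_y[\chi(y/\eta)]\to0\qquad\text{for all test functions }\phi .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\tilde\Phi_\eta(\phi)|\le C\eta^{(a-1)/2}\sup_{\{y<2\eta\}}|\phi| .
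\end{equation}
In the same way, replacing $\delta$ by $d$ in $\Phi_\eta$ produces an error $O(\eta^{\beta+(a-1)/2})=o(1)$. So $\tilde\Phi_\eta\to0$ on all functions $(\phi/\partial_yd)\circ\Pi^{-1}$ with $\phi$ smooth. Fix $\beta'\in(0,\beta)$ with $a+2\beta'>1$. These functions approximate any test function in $C^{0,\beta'}_p$, with supports in a fixed compact set. It thus suffices to bound $\tilde\Phi_\eta(\phi)$, uniformly in $\eta$, for $\phi$ supported in that set with $\|\phi\|_{C^{0,\beta'}_p}\le1$.

\smallskip
\emph{Step 2: The uniform bound.} By \eqref{eq:CS}, we may assume $a<1$ and replace $\phi$ by its trace $\phi(x,0,t)$. By mollification, write the trace as $\sum_s\phi^s$ over small dyadic $s$, with
\[
|\phi^s|+s|\D_x\phi^s|+s^2|\partial_t\phi^s|\le Cs^{\beta'}.
\]
We claim that $|\tilde\Phi_\eta(\phi^s)|\le Cs^{\beta'+(a-1)/2}$, which is summable. For $s\le\eta$ this follows from \eqref{eq:CS}. For $s>\eta$, choose $\zeta(y)$ with
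\[
\zeta=1\text{ on }(0,2s),\qquad\zeta=0\text{ on }(4s,\infty),\qquad|\zeta|+s|\zeta'|\le C,\qquad\int y^a\chi(y/\eta)\zeta\,dy=0 .
\]
Testing \eqref{eq:flatd} with $\chi(y/\eta)\zeta\phi^s$, we get
\[
\tilde\Phi_\eta(\phi^s)=\int y^a\chi(y/\eta)\big(\zeta v\,\partial_t\phi^s-\tilde V\cdot\D(\zeta\phi^s)+(f+f_0)\zeta\phi^s\big).
\]
By the last property of $\zeta$, we may subtract from $v$ its weighted mean over $y\in(0,4s)$. The Poincar\'e and Cauchy--Schwarz inequalities then bound the first two terms by $Cs^{\beta'-1}s^{(1+a)/2}$. The third is $O(s^{\beta'})$. This proves the claim.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Corollary \ref{cor:wp}]
Let $K_0$ be the sum of the norms of $f$, $F$ and $g$.

\smallskip
\emph{Step 1: A global estimate.} Let $u$ be a regular solution vanishing for $t\le0$. Let $\Omega^t$ be the part of $\Omega$ up to time $t$, and $m(t)=\sup_{\Omega^t}|u|$. By \eqref{eq:est:mov}, $\|u\|_{C^{1,\alpha}_p(\Omega^t)}\le C(m(t)+K_0)$. For small $h$, every point of $\Omega^{t+h}$ is within $Ch^{1/2}$ of $\Omega^t$. Hence
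\[
m(t+h)\le m(t)+Ch^{1/2}\big(m(t+h)+K_0\big).
\]
Fixing $h$ small and iterating, we get $\|u\|_{C^{1,\alpha}_p(\Omega)}\le C_TK_0$. This proves uniqueness.

\smallskip
\emph{Step 2: The mollified problems.} Let $\delta^s,A^s,F^s$ be mollifications at parabolic scale $s$, by a nonnegative kernel which is even in $z$ and involves only past times. Let $f^s=f$ on $\{\delta>s\}$, where $\delta^s\simeq\delta$, and $f^s=0$ elsewhere. We claim that the assumptions of Theorem \ref{teo:mov} hold uniformly for small $s$. Only the bounds on $\bb^s$ and $g^s$ need a proof.

Each point of $\Gamma^s$ is within $s$ of some $P^*\in\Gamma$. Let $\nu^*,\bb^*$ be the values at $P^*$. Within distance $Cs$ of $P^*$, comparison with a point of $\Gamma$ on the same time slice gives
\[
A^T\nu^*-(A\nu^*\cdot\nu^*)\bb^*=O(s^\alpha).
\]
This expression is linear in $A$. So with $A^s$ in place of $A$ it is $O(s^\alpha)$, with $d_p$-Lipschitz constant $O(s^{\alpha-1})$. The same two bounds hold for $\nu^s-\nu^*$, while $A^s$ is bounded with Lipschitz constant $O(1/s)$. Hence they hold for $\bb^s-\bb^*$ as well. The Lipschitz bound controls the H\"older quotient of $\bb^s$ at distances below $s$. The bound $O(s^\alpha)$ and the regularity of $\bb$ control it at larger distances. The argument for $g^s$ is the same, starting from $F\cdot\nu^*-(A\nu^*\cdot\nu^*)g(P^*)$.

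\smallskip
\emph{Step 3: Passage to the limit.} Take a smooth field, compactly supported in space, equal to $-\partial_t\delta^s\,\D\delta^s/|\D\delta^s|^2$ near $\Gamma^s$. Its flow preserves $\delta^s$ near $\Gamma^s$. It turns the mollified problem into a conormal problem on a fixed domain, with a weight independent of time and bounded lower order terms. Lions' theorem gives a variational solution $u^s$ with zero initial value, which is a solution in the sense of Definition \ref{def:mov}.

By Proposition \ref{pro:energy} and Step 1, the functions $u^s$ are bounded in $C^{1,\alpha}_p$. A subsequence converges, with its gradients, locally uniformly in $\Omega$ to some $u\in C^{1,\alpha}_p(\Omega)$. Equation \eqref{eq:inside} and the bound of Lemma \ref{lem:flux} pass to the limit, so $u$ is a regular solution. By uniqueness, the whole family converges.
\end{proof}

\section{Optimality of the threshold}\label{sec:sharp}
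In this section $a+\alpha+\beta\le0$, so that $\alpha<\alpha+\beta\le-a<1$. We first build a periodic profile which, in resonance with an oscillating boundary, produces a constant flux.

\begin{lem}\label{lem:cell}
For small $\theta>0$ there are smooth functions $W_\theta(\xi,\tau)$, $2\pi$-periodic in $\tau$, supported in $\{1\le\xi\le2\}$ and bounded in each $C^k$ uniformly in $\theta$, such that
\[
\int_1^2(\xi-\theta\sin\tau)^a\,\partial_\tau W_\theta(\xi,\tau)\,d\xi=\theta\qquad\text{for all }\tau .
\]
\end{lem}
\begin{proof}
The functions $\xi^a$ and $a\xi^{a-1}$ are linearly independent. So there are $\zeta_1,\zeta_2\in C_c^\infty(1,2)$ such that $M_i(s)=\int(\xi-s)^a\zeta_i\,d\xi$ satisfy $M_1(0)=0$, $M_1'(0)=2$ and $M_2(0)=1$. Set
\[
W_\theta=-c_\theta\cos\tau\,\zeta_1(\xi)+q(\tau)\zeta_2(\xi),\qquad q'(\tau)=\frac{\theta-c_\theta\sin\tau\,M_1(\theta\sin\tau)}{M_2(\theta\sin\tau)},\qquad q(0)=0 .
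\]
The required identity holds for any $c_\theta$. The mean of $q'$ over a period is $\theta(1+O(\theta))-c_\theta\theta(1+O(\theta))$. It vanishes for some $c_\theta=1+O(\theta)$, and then $q$ is periodic.
\end{proof}

To reach the endpoint, we superpose many such layers. In the next lemma, norms in $(y,t)$ are taken on $(-1,1)\times(-1,0]$.

\begin{lem}\label{lem:layers}
For every $J\in\mathbb N$ there are smooth functions $\varphi(t)$ and $w(y,t)$, with $w=0$ near $\{y\le\varphi(t)\}$, such that $\mathcal F(y,t):=\int_{-\infty}^y(y'-\varphi(t))^a\,\partial_tw(y',t)\,dy'$ satisfies
\[
\|\varphi\|_{C^{0,(1+\beta)/2}(\R)}+\|w\|_{C^{0,1}_p}+\|\partial_yw\|_{C^{0,\alpha}_p}+\big\|(y-\varphi)_+^{-a}(\mathcal F-1)\big\|_{C^{0,\alpha}_p}\le CJ^{-1/2},
\]
with $C$ independent of $J$.
\end{lem}
\begin{proof}
Let $\kappa=J^{-1/2}$. We choose small radii $r_1,\dots,r_J$ successively, with $r_{j+1}\le r_j/10$. Set $\theta_j=\kappa r_j^\beta$, $\varphi_0=0$, and
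\[
\varphi_j=\varphi_{j-1}+\kappa r_j^{1+\beta}\sin\frac t{r_j^2},\qquad w_j=\kappa r_j^{1-a-\beta}\,W_{\theta_j}\Big(\frac{y-\varphi_{j-1}(t)}{r_j},\frac t{r_j^2}\Big).
\]
Let $\varphi=\varphi_J$ and $w=\sum_jw_j$.

\smallskip
\emph{Step 1: Bounds on $\varphi$ and $w$.} The sums defining $\varphi_j$ are lacunary, so $\|\varphi_j\|_{C^{0,(1+\beta)/2}}\le C\kappa$. Consequently, any bounded Lipschitz function of
\[
\xi=\frac{y-\varphi_{j-1}(t)}{r_j},\qquad\tau=\frac t{r_j^2}
\]
has $d_p$-Lipschitz constant $O(r_j^{-1})$ and $C^{0,\alpha}_p$ norm $O(r_j^{-\alpha})$. Since $r_j^{-a-\beta-\alpha}\le1$, we get $\|w_j\|_{C^{0,1}_p}+\|\partial_yw_j\|_{C^{0,\alpha}_p}\le C\kappa$.

The layer $\{1\le\xi\le2\}$ lies in $\{r_j/2\le y-\varphi\le3r_j\}$, and these sets are pairwise disjoint. The H\"older norm of a sum of disjointly supported functions is at most three times the largest of their norms. This gives the bounds on $w$.

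\smallskip
\emph{Step 2: The flux of one layer.} For $\tilde\varphi$ close to $\varphi_j$, define
\[
\mathcal F_j[\tilde\varphi]=\int_{-\infty}^y(y'-\tilde\varphi)^a\,\partial_tw_j\,dy',\qquad R_j[\tilde\varphi]=(y-\tilde\varphi)_+^{-a}\big(\mathcal F_j[\tilde\varphi]-J^{-1}\big).
\]
Write $r=r_j$ and $\theta=\theta_j$. By Lemma \ref{lem:cell}, the function
\[
Z(\xi,\tau)=\int_1^\xi(\xi'-\theta\sin\tau)^a\,\partial_\tau W_\theta\,d\xi'-\theta\chi(\xi)
\]
is supported in $\{1\le\xi\le2\}$, and it is bounded in $C^1$ uniformly in $\theta$. Since $y-\varphi_j=r(\xi-\theta\sin\tau)$ and $\kappa r^{-\beta}\theta=J^{-1}$,
\[
\mathcal F_j[\varphi_j]=J^{-1}\chi(\xi)+\kappa r^{-\beta}Z-\kappa r^{1-\beta}\varphi_{j-1}'(t)\int_1^\xi(\xi'-\theta\sin\tau)^a\,\partial_\xi W_\theta\,d\xi' .
\]
Keep $r_1,\dots,r_{j-1}$ fixed and let $r\to0$. The last term is $O(r^{1-\beta-\alpha})=o(1)$ in $C^{0,\alpha}_p$, and $(y-\varphi_j)_+^{-a}$ is bounded in that space. Moreover,
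\[
(y-\varphi_j)_+^{-a}(1-\chi(\xi))=r^{-a}(\xi-\theta\sin\tau)_+^{-a}(1-\chi(\xi))
\]
is $O(r^{-a-\alpha})=o(1)$ in $C^{0,\alpha}_p$. So we can fix $r_j$ such that
\[
\|R_j[\varphi_j]-X_j\|_{C^{0,\alpha}_p}\le J^{-2},\qquad X_j:=\kappa r^{-a-\beta}(\xi-\theta\sin\tau)^{-a}Z .
\]
As in Step 1, the $X_j$ have disjoint supports and $\|\sum_jX_j\|_{C^{0,\alpha}_p}\le C\kappa$.

\smallskip
\emph{Step 3: The effect of the later layers.} Now keep $r_1,\dots,r_j$ fixed and let the later radii tend to zero. Then $\varphi\to\varphi_j$ uniformly, and $\varphi$ stays bounded in $C^{0,1/2}$. Recall that $y-\varphi\ge r_j/2$ on the support of $w_j$. Hence $R_j[\varphi]\to R_j[\varphi_j]$ uniformly, and $R_j[\varphi]$ stays bounded in $C^{0,-a}_p$. Since $\alpha<-a$, the convergence holds in $C^{0,\alpha}_p$.

We can thus also require $\|R_j[\varphi]-R_j[\varphi_j]\|_{C^{0,\alpha}_p}\le J^{-2}$ for every $j$. The lemma follows, because $(y-\varphi)_+^{-a}(\mathcal F-1)=\sum_jR_j[\varphi]$.
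\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:sharp}]
Fix $k$. Let $H$ be the decreasing solution to $(y^aH')'=k^2y^aH$ on $(0,\infty)$ with $H(0)=1$ and $H(\infty)=0$. It is a multiple of $y^{(1-a)/2}K_{(1-a)/2}(ky)$, where $K_\cdot$ denotes the modified Bessel function. Extend it by $H=1$ for $y<0$. With $m=\lim_{y\to0^+}y^aH'(y)$, integration of the equation gives
\[
H'(y)=m\,y_+^{-a}+k^2y_+\int_0^1s^aH(sy_+)\,ds .
\]
Take $\varphi,w,\mathcal F$ from Lemma \ref{lem:layers}, and set $\delta=y-\varphi(t)$, $U=H(y)+mw(y,t)$ and
\[
\mathcal V=m\,\delta_+^{-a}\mathcal F+k^2\delta_+\int_0^1s^aU(\varphi+s\delta_+,t)\,ds .
\]
In $\{\delta>0\}$ this means that $\delta^a\mathcal V=\int_\varphi^y(y'-\varphi)^a(\partial_tU+k^2U)\,dy'$. Define
\[
u=\cos(kx_1)\,U,\qquad F=\cos(kx_1)\,(\mathcal V-\partial_yU)\,e_n .
\]
Then $u\in C^{1,\alpha}_p(Q_1)$ and $V=\D u+F=(\D_xu,\cos(kx_1)\mathcal V)$. Hence
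\[
\div(\delta^aV)=\delta^a(-k^2u+\partial_tu+k^2u)=\delta^a\partial_tu\quad\text{in }\Omega .
\]
Near $\Gamma$ we have $\mathcal F=0$, so $V\cdot\D\delta=O(\delta)$ and $\Phi_\eta(\phi)=O(\eta^{1+a})$. Thus $u$ solves \eqref{eq:mov} with $A=I$ and $f=0$. Finally,
\begin{align*}
\mathcal V-\partial_yU={}&m\,\delta_+^{-a}(\mathcal F-1)-m\,\partial_yw+m\,(\delta_+^{-a}-y_+^{-a})\\
&+k^2\int_0^1s^a\big(\delta_+U(\varphi+s\delta_+,t)-y_+H(sy_+)\big)\,ds .
\end{align*}
Let $J\to\infty$ with $k$ fixed. The first two terms tend to zero in $C^{0,\alpha}_p$ by Lemma \ref{lem:layers}. The last two tend to zero uniformly and are bounded in $C^{0,-a}_p$, so they tend to zero in $C^{0,\alpha}_p$ too. Also $U\to H$ uniformly, and $U=H(\varphi(t))\to1$ uniformly on $\Gamma$. Choosing $J=J(k)$ large enough, we obtain the required $\varphi_k$, $F_k$ and $u_k$.
\end{proof}

\end{document}
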